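\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\begin{document}

\title{Grid constellations for Lyapunov exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alibabaei recently proved that the maximal Lyapunov exponent of an i.i.d.\ product of positive $(d+1)\times(d+1)$ matrices can be computed within $\eps$ in $O\big((\log(1/\eps))^{3d}\big)$ arithmetic operations. The proof builds nearly stationary signed measures, called constellations, by an adaptive search. We give a short, elementary proof of the same theorem, with the same hypotheses, norm and rates.

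We first derive the error bound for constellations, with its original constant, from Parseval's identity. We then show that no search is needed: it suffices to solve one linear system on the points of the simplex with denominator $N$. Convergence follows from Lagrange interpolation of a single rational function.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq1$, real square matrices $A_0,\ldots,A_{m-1}$ of size $d+1$, and a probability vector $(\pi_0,\ldots,\pi_{m-1})$ with positive entries. Draw $i_1,i_2,\ldots$ independently from this law. By the theorem of Furstenberg--Kesten \cite{FK}, there is a constant $\lambda$, the \emph{maximal Lyapunov exponent}, such that for any matrix norm
\begin{equation}\label{eq:lambda}
\frac1n\log\norm{A_{i_1}\cdots A_{i_n}}\longrightarrow\lambda
\qquad\text{almost surely.}
\end{equation}
The main theorem of Alibabaei \cite{Ali} says that, for positive matrices, the work needed to compute $\lambda$ grows only polynomially with the number of digits. We give a simpler proof of that theorem.

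\subsection{Preliminaries}

Pollicott \cite{Pol} approximated $\lambda$ for positive invertible matrices by truncating a Fredholm determinant, and Jurga--Morris \cite{JM} made the error bounds effective for $d=1$. The resulting bounds on the work are subexponential, but not polynomial, in the number of digits. For one-dimensional systems, Bandtlow--Slipantschuk \cite{BS} proved that Lagrange interpolation of the transfer operator converges exponentially and applied this to Lyapunov exponents. Wormell \cite{Wor} used the same discretization to obtain quadrature rules for equilibrium measures. These two analyses rest on a contracted complex domain and on spectral perturbation theory. An account of Alibabaei's earlier polynomial algorithm for $d=1$ is in \cite[\S1.1]{Ali}.

General $d$ was settled in \cite{Ali}. There the atoms of a signed measure are found by a search along pairs of orbits, which terminates by Birkhoff--Hopf contraction. The convergence proof estimates Kolmogorov widths in a reproducing kernel Hilbert space, first for kernel sections and then for their difference quotients. It ends with the Gram determinant argument of DeVore--Petrova--Wojtaszczyk \cite{DPW}. Our proof needs none of these steps.

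\subsection{Stationary measures}

Our notation follows \cite{Ali}. From now on, every $A_i$ is nonnegative and has no zero row. Let $\Delta\subset\R^{d+1}$ be the simplex of probability vectors, and $\Delta^\circ$ the set of those with positive entries. The maps $f_i(x)\coloneqq A_ix/\norm{A_ix}_1$ send $\Delta^\circ$ into itself. For a function $g$ and a signed measure $\eta$ on $\Delta^\circ$, write $\eta(g)\coloneqq\int g\,d\eta$ and
\[
\Lcal g\coloneqq\sum_i\pi_i\,g\circ f_i,
\qquad
\Lcal^*\eta\coloneqq\sum_i\pi_i\,(f_i)_*\eta,
\qquad
\Phi(x)\coloneqq\sum_i\pi_i\log\norm{A_ix}_1.
\]
A probability measure fixed by $\Lcal^*$ is \emph{stationary}.

\begin{definition}[\cite{Ali}]
A \emph{constellation} is a finitely supported signed measure on $\Delta^\circ$ of total mass one. It is an \emph{$n$-constellation with anchor $b\in\Delta^\circ$} if it can be written as $\delta_b+\sum_{j=1}^n\alpha_j(\delta_{u_j}-\delta_{v_j})$ with $\alpha_j\in\R$ and $u_j,v_j\in\Delta^\circ$.
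\end{definition}

\subsection{Main results}

For $a,x,y\in\Delta^\circ$ and a finitely supported signed measure $\sigma$ on $\Delta^\circ$, put
\[
K_a(x,y)\coloneqq\prod_{j=1}^{d+1}\frac{(x_j+a_j)(y_j+a_j)}{2a_j(x_j+y_j)},
\qquad
\norm{\sigma}_{K_a}^2\coloneqq(\sigma\otimes\sigma)(K_a).
\]
We prove the following two statements, which are Theorems~1.3 and~1.4 of \cite{Ali}. The second is the main theorem, and the first supplies its error bound.

\begin{theorem}[Clock inequality]\label{thm:clock}
If the $A_i$ are nonnegative without zero rows, then every constellation $\eta$ and every $a\in\Delta^\circ$ satisfy
\[
\abs{\lambda-\eta(\Phi)}^2\leq\frac{\pi^2}{2}\norm{\eta-\Lcal^*\eta}_{K_a}^2.
\]
\end{theorem}

\begin{theorem}\label{thm:main}
Let the $A_i$ be positive, and let $a,b\in\Delta^\circ$. There are $C,c>0$ such that, for each $n\geq1$, one can construct an $n$-constellation $\eta_n$ with anchor $b$ and
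\[
\norm{\eta_n-\Lcal^*\eta_n}_{K_a}\leq Ce^{-cn^{1/d}}.
\]
Moreover, $O\big((\log(1/\eps))^{3d}\big)$ arithmetic operations suffice to compute $\lambda$ within $\eps$.
\end{theorem}

As in \cite{Ali}, we count exact field operations and logarithms. The bound is unchanged if comparisons are counted too. The algorithm certifies its own error and does not need to know $C$ or $c$. The further results of \cite{Ali}, on constellation dimension and the optimality of the adaptive search, are separate statements that we do not reprove.

\subsection{Roadmap}

Section~\ref{sec:clock} proves Theorem~\ref{thm:clock}. Section~\ref{sec:construction} defines the constellations, and Section~\ref{sec:complexity} proves Theorem~\ref{thm:main}. Apart from \eqref{eq:lambda}, the proofs use only textbook analysis and linear algebra.

\section{Power series and stationarity}\label{sec:clock}

\subsection{Logarithms of linear forms}

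Let $\chi_j(x)\coloneqq(x_j-a_j)/(x_j+a_j)$, which lies in $(-1,1)$ for $x\in\Delta^\circ$, and let $\chi\coloneqq(\chi_1,\ldots,\chi_{d+1})$. The $j$-th factor of $K_a(x,y)$ equals $1/\big(1-\chi_j(x)\chi_j(y)\big)$, as noted in \cite[\S7.4]{Ali}. Expanding each factor in a geometric series gives
\begin{equation}\label{eq:squares}
\norm{\sigma}_{K_a}^2=\sum_{\alpha\in\Z_{\geq0}^{d+1}}\sigma(\chi^\alpha)^2\;\geq\;0.
\end{equation}

The next lemma is proved in \cite[\S3.1]{Ali} with exponential clocks. We use instead the classical fact that the imaginary part of a holomorphic function controls its Taylor coefficients in $\ell^2$.

\begin{lemma}\label{lem:log}
Let $p\in\R^{d+1}$ be nonnegative and nonzero, and let $\sigma$ be a finitely supported signed measure on $\Delta^\circ$ of mass zero. Then
\[
\abs{\sigma\big(x\mapsto\log p^\top x\big)}\leq\frac{\pi}{\sqrt2}\norm{\sigma}_{K_a}.
\]
\end{lemma}

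\begin{proof}
On the open unit polydisc of $\mathbb C^{d+1}$, define
\[
F(\zeta)\coloneqq\log\bigg(\sum_jp_ja_j\frac{1+\zeta_j}{1-\zeta_j}\bigg)=\sum_\alpha c_\alpha\zeta^\alpha .
\]
The sum inside the logarithm has positive real part. So, with the principal branch, $F$ is holomorphic and $\abs{\operatorname{Im}F}<\pi/2$. The $c_\alpha$ are real because $F$ is real at real points. Hence, for $0<r<1$,
\[
\operatorname{Im}F\big(re^{\mathrm it_1},\ldots,re^{\mathrm it_{d+1}}\big)=\sum_{\alpha\ne0}c_\alpha r^{\abs\alpha}\sin(\alpha^\top t).
\]
These sines are orthogonal on $[0,2\pi]^{d+1}$, each with mean square $1/2$. Taking mean squares and letting $r\to1$ gives $\sum_{\alpha\ne0}c_\alpha^2\leq\pi^2/2$.

Now $F(\chi(x))=\log p^\top x$ and $\sigma(1)=0$, so the integral to be bounded is $\sum_{\alpha\ne0}c_\alpha\sigma(\chi^\alpha)$. The Cauchy--Schwarz inequality and \eqref{eq:squares} finish the proof.
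\end{proof}

\subsection{Proof of Theorem~\ref{thm:clock}}

\begin{proof}
We telescope as in \cite[\S3.2]{Ali}. Let $B_n\coloneqq A_{i_1}\cdots A_{i_n}$ and $h_n(x)\coloneqq\mathbb E\log\norm{B_nx}_1$, with $h_0=0$. Splitting off the rightmost factor gives $h_{n+1}=\Phi+\Lcal h_n$. Thus the measure $\sigma\coloneqq\eta-\Lcal^*\eta$, which has mass zero, satisfies
\[
\eta(h_{n+1})-\eta(h_n)-\eta(\Phi)=-\sigma(h_n).
\]
Each $h_n$ is an average of functions $\log p^\top x$, where $p$ is the vector of column sums of $B_n$. Summing over the first $n$ steps and applying Lemma~\ref{lem:log}, we get
\[
\abs{\tfrac1n\eta(h_n)-\eta(\Phi)}\leq\frac{\pi}{\sqrt2}\norm{\sigma}_{K_a}.
\]

Since $\eta$ is finitely supported and has mass one, it suffices to show that $h_n(x)/n\to\lambda$ for each $x\in\Delta^\circ$. Let $\norm{B}$ be the sum of the absolute values of the entries of $B$, so that $(\min_jx_j)\norm{B_n}\leq\norm{B_nx}_1\leq\norm{B_n}$. If $r>0$ and $R$ are the least and greatest row sums of the $A_i$, then $r^n\leq\norm{B_n}/(d+1)\leq R^n$. The claim follows from \eqref{eq:lambda} by bounded convergence.
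\end{proof}

\section{Construction of constellations}\label{sec:construction}

\subsection{Construction}

Fix $a\in\Delta^\circ$ and an integer $N>d$.

\begin{enumerate}
\item \textbf{The grid.} Let $G_N\coloneqq\{x\in\Delta^\circ: Nx\in\Z^{d+1}\}$. Then $1\leq\#G_N\leq N^d$.

\item \textbf{The defect kernel.} For $x,y\in\Delta^\circ$, let
\begin{align*}
D(x,y)\coloneqq{}& K_a(x,y)-\sum_i\pi_iK_a(f_ix,y)\\
&-\sum_j\pi_jK_a(x,f_jy)+\sum_{i,j}\pi_i\pi_jK_a(f_ix,f_jy).
\end{align*}
This is $K_a$ with $I-\Lcal$ applied in each variable. So every finitely supported signed measure $\eta$ satisfies
\begin{equation}\label{eq:energy}
(\eta\otimes\eta)(D)=\norm{\eta-\Lcal^*\eta}_{K_a}^2.
\end{equation}

\item \textbf{The weights.} Use Gaussian elimination to find real numbers $(w_x)_{x\in G_N}$ and $\Ecal_N$ with
\begin{equation}\label{eq:system}
\sum_{y\in G_N}w_y=1,
\qquad
\sum_{y\in G_N}D(x,y)\,w_y=\Ecal_N\quad(x\in G_N).
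\end{equation}
Any solution will do. Output the constellation $\xi_N\coloneqq\sum_{x\in G_N}w_x\delta_x$.
\end{enumerate}

\begin{remark}
The weights in \cite{Ali} also minimize the defect, on the points found by the search. In statistics, a kernel such as $D$ is called a Stein kernel. For the use of Stein kernels to weight a given set of points, see Oates--Girolami--Chopin \cite{OGC}, Liu--Lee \cite{LL} and Hodgkinson--Salomone--Roosta \cite{HSR}.
\end{remark}

\subsection{Proof of solvability}

\begin{lemma}\label{lem:solve}
The system \eqref{eq:system} has a solution. For any solution, and any constellation $\eta$ supported in $G_N$,
\[
\norm{\xi_N-\Lcal^*\xi_N}_{K_a}^2=\Ecal_N\leq(\eta\otimes\eta)(D).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:squares} and \eqref{eq:energy}, the symmetric matrix $H\coloneqq(D(x,y))_{x,y\in G_N}$ is positive semidefinite. The image of the hyperplane $\sum_xw_x=1$ under $H^{1/2}$ is an affine subspace, so it has a point nearest to the origin. Hence $w^\top Hw$ attains a minimum on the hyperplane, and \eqref{eq:system} is the Lagrange multiplier condition there.

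For any solution we have $w^\top Hw=\Ecal_N$. If $\sum_xv_x=0$, then also $v^\top Hw=0$, and so $(w+v)^\top H(w+v)=\Ecal_N+v^\top Hv\geq\Ecal_N$.
\end{proof}

\section{Polynomial complexity}\label{sec:complexity}

\subsection{Overview}

By Lemma~\ref{lem:solve}, we only have to show that some constellation on the grid has small defect. We do not have to compute it, so we may build it from an unknown stationary measure $\nu$. Stationarity gives $(\nu\otimes\nu)(D)=0$. We move $\nu$ onto the grid by interpolation, which changes this double integral by at most the interpolation error of the one function $D$.

\subsection{Local interpolation is exponentially accurate}

Interpolation at all the points of an equally spaced grid can diverge. We therefore use only the nearby points, with a degree that is a small multiple of $N$. This device is familiar from the work of Madych--Nelson \cite{MN} on radial basis functions.

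Distances are measured in the maximum norm. For integers $N,k\geq1$ and $t\in\R$, let
\[
t_j\coloneqq\frac{\lfloor Nt\rfloor+j}{N},
\qquad
\mu_t\coloneqq\sum_{j=0}^{k-1}\Bigg(\prod_{\substack{0\leq l<k\\ l\ne j}}\frac{t-t_l}{t_j-t_l}\Bigg)\delta_{t_j}.
\]
Thus $\mu_t(\varphi)$ is the value at $t$ of the Lagrange interpolant of $\varphi$ at $t_0,\ldots,t_{k-1}$. For $z\in\R^q$, put $\mu_z\coloneqq\mu_{z_1}\otimes\cdots\otimes\mu_{z_q}$. This signed measure has mass one, and its atoms are points of $N^{-1}\Z^q$ within distance $k/N$ of $z$.

\begin{lemma}\label{lem:interp}
Let $Z\subset\R^q$ be compact, and let $g$ be a real rational function whose denominator has no zero on $Z$. There are $C,\theta_0>0$ such that, whenever $1\leq k\leq\theta_0N$,
\[
\abs{\mu_z(g)-g(z)}\leq C\,2^{-k}\qquad(z\in Z).
\]
\end{lemma}

\begin{proof}
We begin with two facts in one variable. First, $\abs{t-t_l}\leq\max(1,l)/N$. So the $j$-th weight of $\mu_t$ has absolute value at most $\frac{(k-1)!}{j!\,(k-1-j)!}$, and $\mu_t$ has total variation at most $2^k$. Second, the remainder formula for Lagrange interpolation gives, for smooth $\varphi$,
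\begin{equation}\label{eq:remainder}
\abs{\mu_t(\varphi)-\varphi(t)}\leq\Big(\frac kN\Big)^k\max_{\abs{u-t}\leq k/N}\frac{\abs{\varphi^{(k)}(u)}}{k!}.
\end{equation}

By compactness, there are $\rho,M>0$ such that $g$ is holomorphic and $\abs g\leq M$ at all points of $\mathbb C^q$ within $2\rho$ of $Z$. Cauchy's estimate gives $\abs{\partial_l^kg}/k!\leq M\rho^{-k}$ within $\rho$ of $Z$, for each coordinate $l$. Put $\theta_0\coloneqq2^{-q}\rho$, so that $k/N\leq2^{-q}\rho$.

Pass from $\delta_z$ to $\mu_z$ by replacing $\delta_{z_l}$ with $\mu_{z_l}$, for $l=1,\ldots,q$ in turn. At step $l$, apply \eqref{eq:remainder} in the $l$-th variable and integrate against $\mu_{z_1}\otimes\cdots\otimes\mu_{z_{l-1}}$. All points involved lie within $\rho$ of $z$. So the integral of $g$ changes by at most
\[
2^{k(l-1)}M\Big(\frac{k}{N\rho}\Big)^k\leq2^{k(q-1)}M\,2^{-qk}=M\,2^{-k}.
\]
The lemma follows with $C=qM$.
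\end{proof}

\subsection{From interpolation to the error bound}

\begin{proposition}\label{prop:decay}
If the $A_i$ are positive, there are $C,c>0$ with $\Ecal_N\leq Ce^{-cN}$ for all $N>d$.
\end{proposition}

\begin{proof}
By positivity, each $f_i$ is continuous on all of $\Delta$, and $S\coloneqq\bigcup_if_i(\Delta)$ is a compact subset of $\Delta^\circ$ that every $f_i$ maps into itself. Pick $x_0\in S$, and let $\nu$ be a weak limit point of the probability measures $\frac1n\sum_{j=0}^{n-1}(\Lcal^*)^j\delta_{x_0}$ on $S$. Then $\nu(g-\Lcal g)=0$ for every continuous $g$ on $S$. For each $y$, the function $D(\cdot,y)$ has the form $g-\Lcal g$. Therefore
\begin{equation}\label{eq:zero}
\iint D(x,y)\,d\nu(x)\,d\nu(y)=0.
\end{equation}

Drop the last coordinate, so that $\Delta^\circ$ becomes an open subset of $\R^d$ and $G_N$ becomes $\Delta^\circ\cap N^{-1}\Z^d$. By its definition, $D$ is then a rational function of $2d$ variables whose denominator is positive on $\Delta^\circ\times\Delta^\circ$. Take $C,\theta_0$ from Lemma~\ref{lem:interp} for $g=D$ and $Z=S\times S$. Fix $0<\theta\leq\theta_0$ smaller than the distance from $S$ to $\R^d\setminus\Delta^\circ$.

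Let $N\geq1/\theta$ and $k\coloneqq\lfloor\theta N\rfloor$. For each $x\in S$, the measure $\mu_x$ is a constellation supported in $G_N$, and its weights are bounded Borel functions of $x$. Hence
\[
\eta\coloneqq\int\mu_x\,d\nu(x)
\]
is also a constellation supported in $G_N$. Since $\mu_x\otimes\mu_y=\mu_{(x,y)}$, Lemma~\ref{lem:solve}, equation~\eqref{eq:zero} and Lemma~\ref{lem:interp} give
\[
\Ecal_N\leq(\eta\otimes\eta)(D)
=\iint\big(\mu_{(x,y)}(D)-D(x,y)\big)\,d\nu(x)\,d\nu(y)
\leq C\,2^{-\lfloor\theta N\rfloor}.
\]
Enlarging $C$ covers the finitely many remaining $N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Given $n$, let $N\coloneqq\lfloor n^{1/d}\rfloor$. For the finitely many $n$ with $N\leq d$, take $\eta_n\coloneqq\delta_b$. Otherwise take
\[
\eta_n\coloneqq\xi_N=\delta_b+\sum_{x\in G_N}w_x(\delta_x-\delta_b).
\]
The sum has at most $N^d\leq n$ terms. After padding with zero coefficients, $\eta_n$ is therefore an $n$-constellation with anchor $b$. Its defect has norm $\sqrt{\Ecal_N}$ by Lemma~\ref{lem:solve}, so Proposition~\ref{prop:decay} gives the first assertion.

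To compute $\lambda$, solve \eqref{eq:system} for $N=2^j(d+1)$, $j=0,1,2,\ldots$, until $5\Ecal_N\leq\eps^2$, and return $\xi_N(\Phi)$. As $\pi^2/2<5$, the error is at most $\eps$ by Theorem~\ref{thm:clock}. By Proposition~\ref{prop:decay}, the last $N$ is $O(\log(1/\eps))$.

Each value of $D$ or $\Phi$ costs $O(1)$ operations. For a given $N$, forming \eqref{eq:system} thus costs $O(N^{2d})$, solving it costs $O(N^{3d})$, and evaluating $\xi_N(\Phi)$ costs $O(N^d)$. Summing over the geometric sequence of values of $N$ gives $O\big((\log(1/\eps))^{3d}\big)$.
\end{proof}

\begin{remark}
Positivity was used only to produce $S$. So Theorem~\ref{thm:main} holds for every nonnegative family without zero rows whose maps $f_i$ all send some nonempty compact subset of $\Delta^\circ$ into itself.
\end{remark}

\begin{remark}
We claim no practical advantage over the algorithm of \cite{Ali}. A fixed grid does not adapt to a low-dimensional attractor, and equally spaced nodes should be expected to be badly conditioned in floating-point arithmetic; compare \cite{PTK}. Neither point affects Theorem~\ref{thm:main}, which concerns exact operations and the ambient dimension $d$.
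\end{remark}

\end{document}
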